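# Optimal crystalline reference structures for the vibrational spectrum of a glass

Claude

*Autonomous unpublished manuscript*

## Abstract

The accuracy with which a crystal of $n$ atoms per unit cell can reproduce the vibrational density of states of a glass is investigated analytically. The glass is modeled by a three-dimensional network of arbitrary statistically homogeneous geometry with random spring constants. Crystals assembled from pieces of the glass are shown to reproduce any number $K$ of its spectral moments exactly. A lower bound on the cell size, valid for all crystals with bounded short-range forces, is obtained from the high-frequency tail of the spectrum. For the usual Lifshitz tail, the smallest cell has $\ln n\asymp K^{3/4}(\ln K)^{1/4}$. The smallest error in the Gaussian-broadened spectrum is then $\exp[-\Theta((\ln n)^{4/3}(\ln\ln n)^{2/3})]$, which decreases faster than any power of $n$.

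## I. Introduction

The vibrations of a disordered solid are largely controlled by its short-range structure, and are therefore often interpreted with the help of a reference crystal. For lattice models with random force constants, the obvious candidate is the underlying lattice [1,2]. For an amorphous solid, a candidate has to be found. Simdyankin, Taraskin, Dzugutov and Elliott [3] showed by simulation that the one-component $\sigma$ phase, with 30 atoms per cell, has a vibrational density of states (VDOS) resembling that of the icosahedral (IC) glass formed with the same pair potential [4]. They concluded that it is a good reference structure for this glass.

Such a comparison does not tell us how good a reference crystal can be, or what limits its quality. The aim of this paper is to answer these questions for a broad class of harmonic glasses with positional, topological and force-constant disorder.

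Let $n(K)$ be the smallest number of atoms per cell in a crystal whose first $K$ moments of $\omega^2$ equal those of the glass. Let $\mathcal E(n)$ be the smallest uniform error in the Gaussian-broadened VDOS attainable with at most $n$ atoms per cell. We prove three statements.

1. For every glass in the class, $\mathcal E(n)$ decreases faster than any power of $n$.
2. If the high-frequency tail of the VDOS is regular, it determines $\ln[Kn(K)]$ to within a factor of order $\ln K$.
3. For the usual Lifshitz tail, which we verify in explicit examples,

$$
\ln n(K)\asymp K^{3/4}(\ln K)^{1/4},\qquad
\ln\frac1{\mathcal E(n)}\asymp(\ln n)^{4/3}(\ln\ln n)^{2/3}. \tag{1.1}
$$

Here $\asymp$ means that the ratio of the two sides lies between two positive constants.

Section II reviews earlier work, and Sec. III defines the model and the tools. The results are stated and proved in Sec. IV. Section V summarizes them and their limitations.

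## II. Reference crystals

### A. Structure

One way to choose a reference crystal is to look for a polymorph with the local order of the glass, as in Ref. [3]. Another is to repeat a random sample periodically. The properties of such a sample fluctuate by an amount of order $n^{-1/2}$.

Zunger *et al.* [5] proposed instead to design the cell so that selected correlations take their ensemble values. Rigorous analyses of these special quasirandom structures [6–8] concern effective coefficients and energies. They show that selection by a fixed set of statistics removes the part of the variance explained by those statistics, which generally gains a constant factor. Recent work optimizes small cells empirically [9]. Exponentially accurate periodic approximations of a density of states are also known [10], but they involve an average over all periodic samples rather than one crystal.

### B. Dynamics

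The comparison of the IC glass with the $\sigma$ phase has been extended to dispersion relations [11]. The boson peak has been related to a van Hove singularity of a reference crystal, both in models [2] and in experiment [12]. These studies do not provide error bounds.

The closest mathematical problem is equal-weight quadrature, in which freely movable points must reproduce $K$ moments of a weight. Gilboa and Peled [13], using a topological method of Kane [14], proved that the weight $\exp(-|\theta|^{-\beta})$ on the circle requires $\exp[\Theta(K^{\beta/(\beta+1)})]$ points. We borrow their idea of balancing a thin tail against the growth of a polynomial, and our fixed-point step is in the spirit of Ref. [14].

The frequencies of a network, however, cannot be moved independently. We need a lower bound on the response of every polynomial spectral average to changes of the springs, with control of its dependence on the degree. For a fixed polynomial in the Anderson model, positivity of the corresponding variance was studied in Ref. [15]. Lemmas 2–4 below give a quantitative bound for spring networks.

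## III. Methods of analysis

### A. Model

Atoms of unit mass occupy random positions $\mathbf r_i\in\mathbb R^3$, at mutual distances of at least $a$, where $0<a<1$. Some pairs $\alpha=\{i,j\}$ at distance at most 1 are joined by bonds of nominal stiffness $0<k_\alpha\le k_0$. We call these data the *geometry*. Its distribution is translation invariant, with a positive density of bonds, and is otherwise arbitrary. It may be the neighbor network of a quenched liquid or of a quasicrystal. A periodic network is included by giving it a uniform random shift.

The dynamical matrix is

$$
D=\sum_\alpha\xi_\alpha b_\alpha b_\alpha^{T},\qquad
b_\alpha\cdot u=\sqrt{k_\alpha}\;\mathbf n_\alpha\cdot(\mathbf u_i-\mathbf u_j), \tag{3.1}
$$

where $\mathbf n_\alpha$ is the unit bond vector. The factors $\xi_\alpha\in[0,1]$ are identically distributed and independent of each other and of the geometry. We assume that, for some $p_1,p_2>0$,

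$$
\Pr(\xi\in I)\ge c|I|^{p_1}\ \text{ for all intervals } I\subset[0,1],\qquad
\Pr(\xi\ge1-t)\le Ct^{p_2}. \tag{3.2}
$$

The uniform distribution qualifies. So does a narrow peak on an arbitrarily weak uniform background.

The distribution $\mu$ of $\lambda=\omega^2$ is defined by

$$
\int f\,d\mu=\frac{\mathbb E\sum_{\mathbf r_i\in V}\operatorname{tr}f(D)_{ii}}{3\,\mathbb E\,\#\{i:\mathbf r_i\in V\}}, \tag{3.3}
$$

where $V$ is any cube and the trace is over Cartesian indices. Its moments are $M_k=\int\lambda^kd\mu$, and $\Lambda>0$ is the top of its support.

Equation (3.3) implies $D\le\Lambda$ almost surely. Any finite set of factors is arbitrarily close to 1 with positive probability. Hence the matrix $D_1$, in which all $\xi_\alpha=1$, also satisfies $D_1\le\Lambda$. The same bound then holds for every choice of the factors.

We describe the high-frequency tail by

$$
\phi(\epsilon)=-\ln\mu(\lambda>\Lambda-\epsilon),\qquad
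h(K)=\ln K+\inf_{0<\epsilon\le\Lambda}\big[K\sqrt\epsilon+\phi(\epsilon)\big]. \tag{3.4}
$$

Since $\phi(\epsilon)$ is finite for every $\epsilon>0$, we always have $h(K)=o(K)$. The tail is called *regular* if $\phi(\epsilon/2)\le C[1+\phi(\epsilon)]$. Power-law tails and Lifshitz tails of any exponent are regular.

Fix any $0<a_*\le a$, $r_*\ge1$ and $\Lambda_*\ge\Lambda+1$. A *crystal* is a periodic arrangement of atoms at distances of at least $a_*$, with a periodic dynamical matrix of range at most $r_*$ and spectrum in $[0,\Lambda_*]$. Unequal masses, internal stresses and many-body forces are allowed. With suitable constants, this includes the $\sigma$ phase of Ref. [3]. Crystal quantities carry the label $\mathrm c$.

The positive constants $c,C,C_1,\ldots$ may depend on the glass, on $a_*,r_*,\Lambda_*$, and on the broadening introduced below. They never depend on $K$, $n$ or $\epsilon$.

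### B. Time-correlation functions

The harmonic velocity autocorrelation function is $Z(t)=\int\cos(t\sqrt\lambda)\,d\mu$. As in Ref. [3], we take its spectrum with a Gaussian window:

$$
g(\omega)=\frac2\pi\int_0^\infty Z(t)e^{-\gamma^2t^2/2}\cos\omega t\,dt. \tag{3.5}
$$

Each mode is thus replaced by normalized Gaussians of fixed width $\gamma>0$ at $\pm\sqrt\lambda$. The error of a crystal is $\mathcal E=\sup_\omega|g-g_{\rm c}|$, and $\mathcal E(n)$ is its infimum over crystals with at most $n$ atoms per cell.

If the first $K$ moments agree, Taylor's theorem gives $|Z-Z_{\rm c}|\le2\Lambda_*^Kt^{2K}/(2K)!$. Integration yields

$$
\mathcal E\le\frac{2}{\gamma\,K!}\left(\frac{\Lambda_*}{2\gamma^2}\right)^K. \tag{3.6}
$$

Conversely, let $\zeta$ be a standard normal variable. Gaussian smoothing maps the Hermite polynomial $\mathbb E(\omega+i\gamma\zeta)^{2k}$ to $\omega^{2k}$, so that

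$$
M_k=\int_0^\infty\mathbb E(\omega+i\gamma\zeta)^{2k}\,g(\omega)\,d\omega .
$$

Both spectra are bounded, and therefore $|g-g_{\rm c}|\le\min(\mathcal E,Ce^{-2c\omega^2})\le C\sqrt{\mathcal E}\,e^{-c\omega^2}$. Taking Gaussian moments gives

$$
|M_k-M_k^{\rm c}|\le(Ck)^k\sqrt{\mathcal E},\qquad k\ge1. \tag{3.7}
$$

### C. Normal-mode analysis

Write $\|P\|_x=\max_{[0,x]}|P|$, and let $T_K$ be the Chebyshev polynomial. For $P$ of degree at most $K$, we use Markov's inequality $\|P'\|_1\le2K^2\|P\|_1$ and Chebyshev's inequality [16],

$$
|P(\lambda)|\le\|P\|_x\,T_K(2\lambda/x-1)
=\|P\|_x\cosh\!\Big(2K\operatorname{arsinh}\sqrt{(\lambda-x)/x}\Big),\qquad\lambda\ge x. \tag{3.8}
$$

We also need a form of the standard localization formula [17]. For $\ell\ge1$ and $z\in\mathbb Z^3$, let $W_z=\ell z+(-\ell,\ell)^3$. Let $\lambda_z$ be the largest eigenvalue of the submatrix of $D$ belonging to the atoms in $W_z$, or zero if there are none.

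**Lemma 1.** *In the glass or in a crystal, if $u$ vanishes in every cube with $\lambda_z>x\ge0$, then $u\cdot Du\le(x+C\ell^{-2})|u|^2$.*

*Proof.* Let $\chi_z(\mathbf r)=\prod_{k=1}^3\cos[\pi(r_k/\ell-z_k)/2]$ in $W_z$, and zero outside. Then $\sum_z\chi_z^2=1$. The matrix $D-\sum_z\chi_zD\chi_z$ has blocks

$$
\tfrac12\sum_z[\chi_z(\mathbf r_i)-\chi_z(\mathbf r_j)]^2D_{ij},
$$

so its norm is at most $C\ell^{-2}$. Each term $\chi_zu\cdot D\chi_zu$ is at most $x|\chi_zu|^2$. ∎

For small $\epsilon$, take $\ell=C\epsilon^{-1/2}$, so that the error term in Lemma 1 is at most $\epsilon$. Call $W_z$ *stiff* if $\lambda_z>\Lambda-2\epsilon$. By the minimax principle, the number of eigenvalues above $\Lambda-\epsilon$ in a large box is at most three times the number of its atoms in stiff cubes. The mean eigenvalue distributions of large boxes converge weakly to $\mu$, because their moments do. Hence

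$$
\Pr(W_0\text{ is stiff})\ge c\,e^{-\phi(\epsilon)}. \tag{3.9}
$$

Trial vectors in cubes separated by more than the bond length give, for any $\ell\ge1$ and $x>0$,

$$
\mu(\lambda\ge x)\ge c\ell^{-3}\Pr(\lambda_0\ge x). \tag{3.10}
$$

Finally, let $\lambda_{\rm c}$ be the top of the spectrum of a crystal with $n$ atoms per cell. For $0<\delta\le\lambda_{\rm c}$,

$$
\mu_{\rm c}(\lambda\ge\lambda_{\rm c}-\delta)\ge c\,\delta^{3/2}/n. \tag{3.11}
$$

Indeed, by Lemma 1 some cube with at most $C\delta^{-3/2}$ atoms supports a unit vector with $u\cdot Du\ge\lambda_{\rm c}-\delta/2$. The spectral projector $\Pi$ onto $[\lambda_{\rm c}-\delta,\lambda_{\rm c}]$ then satisfies $u\cdot\Pi u\ge1/2$. Some atom in the cube therefore has $\operatorname{tr}\Pi_{ii}\ge c\delta^{3/2}$, and this atom recurs in every cell.

## IV. Results

### A. Optimization of the reference structure

Put $h_0(K)=K^{3/4}(\ln K)^{1/4}$.

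**Theorem 1.** *For every glass of Sec. III A and all large $K$, there is a crystal with $M_k^{\rm c}=M_k$ for $k\le K$ and*

$$
\ln n\le C\min\{h(K)+h_0(K),\ h(K)\ln K\}. \tag{4.1}
$$

*Its cell consists of weakly joined blocks of the glass. Within the blocks the atoms keep their positions, and only $O(K^{-2})$ factors per unit volume are readjusted, all within $[0,1]$.*

We first show that a small cluster of springs responds to every polynomial. We then use many such clusters to cancel the errors of a periodic sample.

**Lemma 2.** *Consider an isolated network of $m$ bonds whose largest eigenvalue at nominal stiffness is $x$. For any polynomial with $P(0)=0$,*

$$
\max_{\xi\in[0,1]^m}|\operatorname{Tr}P(D(\xi))|\ge\|P\|_x/m!\,.
$$

*Proof.* Denote the left side by $\eta$. Number the bonds, and let $x_j$ be the largest eigenvalue of $A_j=\sum_{\alpha\le j}b_\alpha b_\alpha^T$, with $x_0=0$. Adding one bond is a rank-one perturbation. By interlacing, all other eigenvalues of $A_j$ are at most $x_{j-1}$. At most $j-1$ of them are nonzero.

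For any $\lambda\in[0,x_j]$, the matrix $(\lambda/x_j)A_j$ is an allowed $D(\xi)$. It has the eigenvalue $\lambda$, and its other eigenvalues lie in $[0,x_{j-1}]$. Thus

$$
\|P\|_{x_j}\le\eta+(j-1)\|P\|_{x_{j-1}}.
$$

Induction gives $\|P\|_{x_j}\le j!\,\eta$. ∎

This bound does not depend on the degree of $P$. To use it, we need small clusters whose spectra reach almost to $\Lambda$. From now on $K^{-2}\le\epsilon\le\epsilon_0$, where $\epsilon_0$ is a small constant, so that $\ell\le CK$.

**Lemma 3.** *There is an integer*

$$
1\le m\le C\min\{\epsilon^{-3/2},\ \phi(\epsilon)+\ln K\} \tag{4.2}
$$

*such that, with probability at least $ce^{-\phi(\epsilon)}$, the bonds touching $W_0$ include a set of at most $m$ bonds whose largest eigenvalue, when isolated and at nominal stiffness, is at least $\Lambda-C\epsilon$.*

*Proof.* If $W_0$ is stiff, we can take all bonds touching it. By Eq. (3.9), this gives the first bound on $m$.

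For the second bound, take a unit vector $u$ in a stiff cube with $u\cdot Du>\Lambda-2\epsilon$. Since $D_1\le\Lambda$,

$$
\sum_\alpha(1-\xi_\alpha)(b_\alpha\cdot u)^2\le2\epsilon. \tag{4.3}
$$

Call a bond touching $W_0$ strong if $\xi_\alpha\ge1-t_0$. By Eq. (4.3), the sum of $(b_\alpha\cdot u)^2$ over strong bonds is at least $\Lambda-2\epsilon-2\epsilon/t_0$. Some connected component of strong bonds therefore has a nominal eigenvalue at least this large.

The coordination number is bounded, so there are at most $CK^3C^m$ connected sets of $m$ bonds touching $W_0$. For a sufficiently small constant $t_0$, Eq. (3.2) bounds the probability that one of these sets is entirely strong by $CK^3e^{-m}$. With $m=\lceil C[\phi(\epsilon)+\ln K]\rceil$, this is less than half the probability that the cube is stiff. ∎

The existence of the set in Lemma 3 depends only on the local geometry. When it exists, select one such cluster by a fixed geometrical rule. The cluster and all bonds sharing an atom with it form a *tuning center*, of $m'\le Cm$ bonds. Otherwise the center is empty.

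Now redraw the factors of the center independently, and let $\Delta(P)$ be the change of $\sum_i\operatorname{tr}P(D)_{ii}$. For degree at most $K$, the $i$th term depends only on bonds within distance $K$ of atom $i$. Thus only $O(K^3)$ terms change.

**Lemma 4.** *Let $Y=K\sqrt\epsilon+\phi(\epsilon)+m\ln K$. If $P$ has degree at most $K$ and $P(0)=0$, then*

$$
\mathbb E\,\Delta(P)^2\ge e^{-CY}\|P\|_\Lambda^2. \tag{4.4}
$$

*Proof.* Fix a geometry with a nonempty center, and fix all factors outside it. Let $F$ be the change of the trace relative to the state in which all factors of the center vanish. It is a polynomial on $[0,1]^{m'}$, of degree at most $K$ in each variable, and $F(0)=0$.

When the bonds adjacent to the cluster are switched off, $F$ is the trace for the isolated cluster. Lemma 2 and Eq. (3.8) therefore give

$$
\Omega:=\max F-\min F\ge e^{-CK\sqrt\epsilon}\,\|P\|_\Lambda/m!\,.
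$$

Markov's inequality, applied to $F$ minus its midrange value, bounds every partial derivative by $K^2\Omega$. Consequently, $F$ is within $\Omega/4$ of its maximum on a subcube of side $(4K^2m')^{-1}$. The same is true of its minimum.

By Eq. (3.2), the old and new factors fall into these two subcubes with probability at least $[c(4K^2m')^{-p_1}]^{2m'}$. In that event $|\Delta(P)|\ge\Omega/2$. Since $m'\le CK^3$, both this probability and $1/m!$ are at least $e^{-Cm\ln K}$. Averaging over the geometry with Lemma 3 proves the claim. ∎

Let $P_k(\lambda)=T_k(2\lambda/\Lambda-1)-T_k(-1)$. Orthogonality of the Chebyshev polynomials gives

$$
\Big\|\sum_{k=1}^Ky_kP_k\Big\|_\Lambda^2\ge|y|^2/2. \tag{4.5}
$$

Define the *residual* $R\in\mathbb R^K$ of a periodic structure by

$$
R_k=\sum_{i\in\text{cell}}\Big[\operatorname{tr}P_k(D)_{ii}-3\int P_k\,d\mu\Big].
$$

The first $K$ moments are correct exactly when $R=0$.

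**Lemma 5.** *Suppose each cell has $G$ controls $t_j\in[0,1]$, and has residual $R$ when they vanish. Suppose that in a supercell each copy of control $j$ adds a continuous vector $f_j(t_j)$ to the residual, with $f_j(0)=0$ and $|f_j|\le B$. Put*

$$
v_j=f_j(1),\qquad S=\frac1G\sum_jv_jv_j^T,\qquad\bar R=R+\frac12\sum_jv_j .
$$

*If $S\ge\kappa>0$ and $|\bar R|\le G\kappa/(4B)$, a supercell of any $J\ge8B^2/\kappa$ cells can be tuned to zero residual.*

*Proof.* For $|y|\le1/(2B)$, put $\theta_j=\frac12+y\cdot v_j\in[0,1]$. In cell $l=1,\ldots,J$, set control $j$ to the point of $[0,1]$ nearest to $J\theta_j-l+1$. For each $j$, at most one copy has a value other than 0 or 1. The residual of the supercell is therefore

$$
JG\,[\bar R/G+Sy+\rho(y)],
$$

where $\rho$ is continuous and $|\rho|\le2B/J\le\kappa/(4B)$. The map $y\mapsto-S^{-1}[\bar R/G+\rho(y)]$ sends the ball $|y|\le1/(2B)$ into itself. It has a fixed point by Brouwer's theorem, and there the residual vanishes. ∎

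*Proof of Theorem 1.* For a large integer $L$, cut cubic blocks of side $L$ from $L^3$ independent realizations of the glass. Remove the atoms within $a/2$ of the faces, and keep only bonds between remaining atoms. Stack the blocks into a cube of side $L^2$ and repeat it periodically.

Join atoms of different blocks at distance at most 1 by springs of stiffness $cK^{-2}$. For small $c$, the spectrum lies in $[0,\Lambda+K^{-2}]$ for all choices of the factors. On this interval $|P_k|\le C$ for $k\le K$, by Eq. (3.8).

Atoms farther than $K+2$ from the faces contribute to $R$ exactly as in the parent glass. By Eq. (3.3), their total in each block has mean zero. These totals are independent, and each component is bounded by $CL^3$. At most $CKL^5$ atoms per cell remain. Hence

$$
\mathbb E|R|\le C\sqrt K\,(L^{9/2}+KL^5)\le CK^{3/2}L^5. \tag{4.6}
$$

In each block, place tuning centers on a cubic grid of spacing $C_1K$, at least $C_1K$ from the faces. There are $G\ge cL^6/K^3$ centers per cell, counting empty ones. Let $t_j$ interpolate linearly between the original and redrawn factors of center $j$. For large $C_1$, no term of the residual depends on two centers. Their effects are therefore additive, with $B=CK^{7/2}$.

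Redrawing all centers preserves the distribution of the sample. Thus $\bar R$ is the average of two vectors obeying Eq. (4.6), and

$$
\mathbb E|\bar R|/G\le CK^{9/2}/L .
$$

Equations (4.4) and (4.5) give $\mathbb ES\ge2\kappa$ with $\kappa=e^{-CY}$. Moreover, $S$ is an average of $L^3$ independent matrices of Frobenius norm at most $B^2$, so

$$
\mathbb E\|S-\mathbb ES\|\le B^2L^{-3/2}.
$$

Take $L=\lceil C_2K^8/\kappa\rceil$ with $C_2$ large. Each of the two conditions of Lemma 5 then fails with probability at most $1/3$, so some sample satisfies both. With $J=L^3$, we obtain a crystal with exact moments and $n\le CL^9$. Hence $\ln n\le CY$.

It remains to choose $\epsilon$. By Eq. (3.4), there is an $\epsilon_1\ge K^{-2}$ with $K\sqrt{\epsilon_1}+\phi(\epsilon_1)\le h(K)+2$. It tends to zero because $h(K)=o(K)$. By Eq. (4.2):

- the choice $\epsilon=\epsilon_1$ gives $Y\le Ch(K)\ln K$;
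- the choice $\epsilon=\max\{\epsilon_1,(\ln K/K)^{1/2}\}$ gives $Y\le C[h(K)+h_0(K)]$.

In both cases $m\le Ch(K)\le CK$. The density of readjusted bonds is therefore at most $Cm/K^3\le CK^{-2}$. ∎

### B. Vibrational dynamics

#### 1. The smallest unit cell

The next bound applies to all crystals, whether or not they resemble the glass. Its origin is Eq. (3.11): the highest modes of a crystal cannot be much rarer than one per cell.

**Theorem 2.** *Suppose the tail is regular. There are constants $A,c>0$ such that, for large $K$, every crystal with $|M_k^{\rm c}-M_k|\le A^{-K}$ for all $k\le K$ satisfies*

$$
\ln(nK)\ge c\,h(K). \tag{4.7}
$$

*Proof.* Put $s=\ln(nK)$ and $\delta=(C_3s/K)^2$, with $C_3$ to be chosen. If $\delta>M_1/4$, then $s\ge cK$ and the claim follows from $h(K)=o(K)$. Otherwise put $x=\lambda_{\rm c}-\delta$. Since $\lambda_{\rm c}\ge M_1^{\rm c}\ge M_1/2$, we have $M_1/4\le x\le\Lambda_*$.

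Consider the polynomial

$$
U(\lambda)=T_{\lfloor K/4\rfloor}(2\lambda/x-1)^2 .
$$

It lies between 0 and 1 on $[0,x]$. With constants independent of $C_3$,

$$
\tfrac14e^{cK\sqrt{\lambda-x}}\le U(\lambda)\le e^{CK\sqrt{\lambda-x}},\qquad x\le\lambda\le\Lambda_*. \tag{4.8}
$$

Both $U$ and $U^2$ have degree at most $K$, and the absolute values of their coefficients sum to at most $C^K$. For large $A$, their averages in the glass and in the crystal therefore differ by at most 1.

Equation (3.11), with $\delta/2$ in place of $\delta$, gives

$$
\int U\,d\mu_{\rm c}\ge c\,(nK^3)^{-1}e^{cC_3s}\ge3
$$

once $C_3$ is fixed sufficiently large. On the spectrum of the crystal, $U\le e^{Cs}$. For the glass it follows that

$$
\int_{\lambda>x}U\,d\mu\ge1,\qquad\int U^2d\mu\le e^{Cs}.
$$

The Cauchy–Schwarz inequality gives $\mu(\lambda>x)\ge e^{-Cs}$. Thus $\epsilon=\Lambda-x$ is positive and $\phi(\epsilon)\le Cs$. By regularity, $\phi(\epsilon/2)\le Cs$ as well. Using Eq. (4.8) again,

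$$
\tfrac14e^{-\phi(\epsilon/2)}e^{cK\sqrt{\epsilon/2}}\le\int U\,d\mu\le e^{Cs}.
$$

Hence $K\sqrt\epsilon\le Cs$, and so $h(K)\le Cs$. ∎

The proof uses only the measure $\mu$. It applies to any glass with a bounded spectrum and a regular tail, whatever the interatomic forces.

#### 2. The high-frequency tail

We now evaluate $h(K)$ in examples. Tails of this kind go back to Lifshitz [18], and their connection with a nondegenerate edge of a periodic spectrum is due to Klopp [10]. We include a proof because we need vector displacements and the logarithmic factor.

**Proposition.** *Suppose the geometry is a periodic network, called the host. For small $\epsilon$, $\phi(\epsilon)\le C\epsilon^{-3/2}\ln(1/\epsilon)$. If the spectral distribution $\mu_1$ of $D_1$ has an ordinary van Hove edge, meaning $\mu_1(\lambda\ge\Lambda-t)\le Ct^{3/2}$, then*

$$
\phi(\epsilon)\asymp\epsilon^{-3/2}\ln(1/\epsilon). \tag{4.9}
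$$

*Proof.* The top of the spectrum of $D_1$ is $\Lambda$. By Lemma 1 and periodicity, every cube with $\ell=C\epsilon^{-1/2}$ has $\lambda_z\ge\Lambda-\epsilon/4$ at nominal stiffness. With probability at least $(c\epsilon^{p_1})^{C\ell^3}$, all bonds touching it have $\xi_\alpha\ge1-\epsilon/(4\Lambda)$, and then $\lambda_z\ge\Lambda-\epsilon/2$. Equation (3.10) gives the upper bound on $\phi$.

For the lower bound, take the vector $u$ of Eq. (4.3) in a stiff cube. Let $N_+$ be the number of bonds touching the cube with $\xi_\alpha\ge1-8\epsilon/\Lambda$. The other bonds contribute at most $\Lambda/4$ to $\sum_\alpha(b_\alpha\cdot u)^2$.

Let $\Pi$ be the spectral projector of $D_1$ onto $[\Lambda-16\epsilon,\Lambda]$. Since $u\cdot(\Lambda-D_1)u\le2\epsilon$, we have $|u-\Pi u|^2\le1/8$. Periodicity and the edge condition give $|(\Pi u)_i|^2\le\operatorname{tr}\Pi_{ii}\le C\epsilon^{3/2}$. The $N_+$ selected bonds therefore contribute at most $CN_+\epsilon^{3/2}+\Lambda/4$.

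The total is at least $\Lambda-2\epsilon$, so $N_+\ge c\epsilon^{-3/2}$. By Eq. (3.2), this event has probability at most

$$
2^{C\epsilon^{-3/2}}(C\epsilon^{p_2})^{c\epsilon^{-3/2}} .
$$

Equation (3.9) completes the proof. ∎

The nearest-neighbor fcc network satisfies the edge condition. Its six bond vectors $\mathbf d$ are the edges of a tetrahedron, and $\sum_{\mathbf d}\mathbf n_{\mathbf d}\mathbf n_{\mathbf d}^T=2I$. For unit springs and a unit polarization $\mathbf p$,

$$
8-\mathbf p\cdot D_1(\mathbf q)\mathbf p=4\sum_{\mathbf d}\cos^2(\mathbf q\cdot\mathbf d/2)\,(\mathbf n_{\mathbf d}\cdot\mathbf p)^2 .
$$

The right side vanishes for the longitudinal mode at the X point, so $\Lambda=8$. Order the four vertices by their heights along $\mathbf p$. The edges crossing the largest gap connect all four vertices. They therefore include three independent vectors with $|\mathbf n_{\mathbf d}\cdot\mathbf p|\ge c$. An eigenvalue of at least $8-t$ thus requires $|\cos(\mathbf q\cdot\mathbf d/2)|\le C\sqrt t$ for three independent $\mathbf d$. This confines $\mathbf q$ to a fraction $O(t^{3/2})$ of the Brillouin zone.

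Equation (4.9) also holds for some geometries that are almost entirely amorphous. Start with a host satisfying the edge condition, and divide it into cubic tiles. Independently, with any fixed probability below 1, replace the atoms of each tile by a random arrangement respecting the minimum distance. Call an atom soft if it is within unit distance of a replaced tile. Keep the host bonds at all other atoms, multiplying their stiffness by $\eta$ when the other end is soft. Connect the soft atoms by any statistically homogeneous set of bonds of stiffness at most $\eta$.

For small $\eta$, the inequality $(x-y)^2\le2x^2+2y^2$ gives $D\le D'\oplus(\Lambda/2)I$, where $D'$ is the submatrix of the random host on the atoms that are not soft. The upper bound on the probability of a stiff cube therefore persists. A cube and its surroundings are undisturbed with probability at least $e^{-C\ell^3}$, so the opposite bound in Eq. (4.9) persists too.

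#### 3. Comparison with the glass

**Theorem 3.**

*(a) For every glass of Sec. III A, $\mathcal E(n)\le n^{-\ln\ln n}$ for all large $n$.*

*(b) If the tail is regular, $c\,h(K)\le\ln[Kn(K)]\le Ch(K)\ln K$ for all large $K$.*

*(c) If the tail obeys Eq. (4.9), both relations in Eq. (1.1) hold.*

*Proof.* Theorem 1 gives $\ln n(K)=o(K)$. For large $n$ we can therefore match $K=\lceil2\ln n\rceil$ moments, and Eq. (3.6) gives (a). Part (b) combines Theorems 1 and 2.

Under Eq. (4.9), the tail is regular. The terms $K\sqrt\epsilon$ and $\phi(\epsilon)$ vary in opposite directions, and both are of order $h_0(K)$ at $\epsilon=(\ln K/K)^{1/2}$. Hence $h\asymp h_0$, and Theorems 1 and 2 give $\ln n(K)\asymp h_0(K)$.

Put $K_n=(\ln n)^{4/3}(\ln\ln n)^{-1/3}$, so that $h_0(K_n)\asymp\ln n$. A cell of at most $n$ atoms can match $\lfloor cK_n\rfloor$ moments. Equation (3.6) then gives $\mathcal E(n)\le e^{-cK_n\ln K_n}$.

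Conversely, take $K=\lceil CK_n\rceil$, with $C$ so large that Eq. (4.7) fails. If a crystal with at most $n$ atoms per cell had $\mathcal E\le e^{-3K\ln K}$, Eq. (3.7) would give, for large $n$,

$$
|M_k-M_k^{\rm c}|\le C^KK^{-K/2}\le A^{-K},\qquad k\le K .
$$

This contradicts Theorem 2. Thus $\ln[1/\mathcal E(n)]\asymp K_n\ln K_n$, which proves (c). ∎

In case (c), crystals made from the glass itself attain the optimal order. Allowing other structures, masses or forces can improve only the constant in the exponent.

The first part of the Proposition holds for every periodic host. In particular, the $\sigma$-phase network with random springs satisfies $\ln n(K)\le Ch_0(K)$. The matching lower bound requires the edge condition, which we have not verified for that network.

#### 4. Glasses with a pair potential

The springs in Eq. (3.1) are unstressed, whereas the IC glass is an equilibrium configuration of a pair potential. A weaker result can be obtained for such systems by tuning the masses, which leaves mechanical equilibrium and stability unchanged.

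Consider a sequence of stable periodic equilibria of a finite-range pair potential, with $N$ atoms in a cubic cell. Assume a fixed density, a common minimum distance, and uniformly bounded Hessians $\Phi\ge0$ with $\operatorname{tr}\Phi_{ii}\ge c$. Give all atoms independent inverse masses $w_i$, uniform in $[1-\eta,1+\eta]$, where $0<\eta<1$ is arbitrarily small. Suppose that the mean moments $M_k^{(N)}$ converge to the moments $M_k$ of the glass.

**Theorem 4.** *For every $K$, one of these equilibria has a supercell, with inverse masses in the same interval, whose first $K$ moments equal $M_1,\ldots,M_K$. Suppose in addition that successive sizes $N\to\infty$ have bounded ratios, and that $|M_k^{(N)}-M_k|\le C^kN^{-\nu}$ for some $\nu>0$. Then $n\le e^{CK}$ suffices, and such crystals achieve $\mathcal E\le n^{-c\ln\ln n}$.*

*Proof.* Use a common upper bound on the spectra in place of $\Lambda$. A tuning center now consists of an atom $i$ and its boundedly many interacting neighbors. The function $F$ of Lemma 4 is a polynomial in their inverse masses.

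Write $P=\sum_{k\ge1}a_k\lambda^k$. A closed path that visits $i$ but none of its neighbors never leaves $i$. The coefficient of the monomial $w_i^k$ in $F$ is therefore $a_k\operatorname{tr}(\Phi_{ii}^k)$, and $\operatorname{tr}(\Phi_{ii}^k)\ge(c/3)^k$.

Expansion in Chebyshev polynomials on the fixed cube of allowed inverse masses bounds every nonconstant coefficient of $F$ by $C^K\Omega$. Hence $\Omega\ge C^{-K}\|P\|_\Lambda$. The subcube argument of Lemma 4 gives Eq. (4.4) with $Y=K$.

Take a supercell of $n'$ atoms with independent masses and side greater than $C_1K$. Place centers at a maximal set of atoms separated by $C_1K$, so that $G\ge cn'/K^3$. The terms of the residual have dependence range $O(K)$, and the $v_j$ are independent. Therefore

$$
\frac{\mathbb E|\bar R|}{n'}\le C^K\max_{k\le K}|M_k^{(N)}-M_k|+\frac{CK^2}{\sqrt{n'}},\qquad
\mathbb E\|S-\mathbb ES\|\le\frac{B^2}{\sqrt G}.
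$$

Lemma 5 applies with $\kappa=e^{-CK}$ once the maximum is below $e^{-C_4K}$ and $n'\ge e^{C_4K}$, for a large constant $C_4$. Convergence of the moments makes this possible. Under the rate assumption, $N$, $n'$ and $J$ can all be taken below $e^{CK}$. Equation (3.6) gives the error bound. ∎

## V. Conclusions

We have turned the resemblance between the spectra of a glass and a reference crystal into a quantitative statement with upper and lower bounds.

First, every random spring glass of Sec. III A has reference crystals, made from pieces of the glass, that reproduce any prescribed number of spectral moments exactly. Their broadened VDOS converges faster than any power of the cell size.

Second, when the high-frequency tail is regular, it limits the accuracy of every crystal and determines the logarithm of the required cell size up to a logarithmic factor.

Third, for the usual Lifshitz tail the two bounds agree up to constants in the exponent, which gives Eq. (1.1).

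These results are asymptotic and concern a fixed frequency resolution. They do not give a numerical error for the 30-atom $\sigma$ phase or imply equal sound velocities. The sharp upper bound uses springs that can be arbitrarily weak. For equilibria of the IC potential we have only Theorem 4, which requires a nonzero spread of masses and assumes convergence of the periodic samples. The optimal rate for the strictly monatomic IC glass remains open.
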